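# Inradius collapse of Alexandrov spaces in codimension one

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For an Alexandrov space $M$ with boundary, write $d=\operatorname{dist}(\partial M,\cdot)$ and $\operatorname{inrad}M=\sup d$.

**Previous results.** Mitsuishi and Yamaguchi [MY] proved that collapsing three-dimensional Alexandrov spaces with boundary admit singular fibrations over their limit. If the limit is a surface and the inradii tend to zero, the fibration is a generalized $I$-bundle [MY, Theorems 1.2 and 1.4(1)]. Their proof uses the classification of nonnegatively curved three-spaces.

The fibration theorems I know in higher dimensions require extra regularity.

- Yamaguchi and Zhang [YZ] obtained singular $I$-bundles for codimension one inradius collapse of Riemannian manifolds with a two-sided bound on the second fundamental form. Huang and Yamaguchi [HY] describe the limit spaces under Ricci bounds.
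- Jiang and Yao [JY] obtained fibre bundles for collapsing Alexandrov spaces without boundary, over the almost regular part of the limit.

We prove the $I$-bundle theorem in every dimension, with no restriction on the singularities of the spaces, their boundaries, or the limit.

**Theorem 1.** *Let $n\ge3$. Let $M_i$ be compact $n$-dimensional Alexandrov spaces with nonempty boundary and curvature $\ge\kappa_i\to\kappa\in\mathbb R$, converging to a compact space $X$ of dimension $n-1$. Assume $\operatorname{inrad}M_i\to0$; this is automatic if $\partial X=\emptyset$.*

*After passing to a subsequence, there are a compact Alexandrov space $Y$ of curvature $\ge\kappa$ with one or two components, an isometric involution $\sigma$ with $Y/\sigma=X$, and homeomorphisms*
$$M_i\;\cong\;\bigl(Y\times[-1,1]\bigr)\big/\,(y,t)\sim(\sigma y,-t).$$
*They identify $\partial M_i$ with $Y\times\{1\}$. The resulting projections $M_i\to X$ are $o(1)$-Gromov–Hausdorff approximations.*

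*If the manifold parts of the $M_i$ are orientable, then $(Y,\sigma)$ depends only on $X$, and the conclusion holds for all large $i$.*

As a consequence, Perelman's finiteness theorem holds with boundary area in place of volume.

**Corollary 2.** *Fix $n\ge3$ and $D,v>0$. The $n$-dimensional Alexandrov spaces with*
$$\operatorname{curv}\ge-1,\qquad \operatorname{diam}\le D,\qquad \mathcal H^{n-1}(\partial M)\ge v$$
*have finitely many homeomorphism types. There is $\varepsilon(n,D,v)>0$ such that those with curvature $\ge-\varepsilon$ are homeomorphic to nonnegatively curved Alexandrov spaces.*

The examples $(S^3/\mathbb Z_i)\times[0,1]$ and $(S^3/\mathbb Z_i)\times[0,1/i]$ show that the topology need not stabilize if the inradius or the codimension hypothesis is dropped. I do not generalize the circle-fibre or higher-codimension cases of [MY].

**Method.** We prove a stability theorem for the boundaries and apply it to $M_i\times[0,2]$. Perelman's theorem cannot be applied to the boundaries directly, because they are known to be Alexandrov spaces only in special cases; see [L, LV].

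We follow Perelman's reverse induction [P, K]. Under collapse his concave functions may have several critical points in a fibre. We blow up at the scale of these points, following the rescaling idea of [SY]. The main new step, Proposition 7, shows that they contribute no topology.

## 2. Tools

By rescaling, all spaces have curvature $\ge-1$. Geodesics are minimizing, $u'(\xi)$ denotes a directional derivative, and $\Uparrow^C_x$ is the set of directions of shortest paths from $x$ to $C$. Inequalities in $\mathbb R^k$ are coordinatewise.

The closed cone over $L$ is denoted by $\bar K L$, and the cone over $\emptyset$ is a point. A space is *conical* if it is a finite, possibly empty, disjoint union of open cones over compact metrizable spaces.

### 2.1. Comparison geometry

See [BGP, Pe1] for background.

**(A1)** For tangent vectors $v_1,\dots,v_J$ at a point, there is a *sum* $w$ with $|w|\le\sum|v_\beta|$ and $u(w)\ge\sum u(v_\beta)$ for every concave, positively homogeneous $u$. For two vectors, take twice a midpoint.

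**(A2)** Along geodesics $(\sinh d)''\le\sinh d$, and $d$ is concave in nonnegative curvature.

A Lipschitz function $u\ge0$ with $u''\le u$ that vanishes at a non-boundary point vanishes identically. Indeed, every direction $\xi$ there has a polar direction $\xi^*$, for which $u'(\xi)+u'(\xi^*)\le0$. So the differential is zero, and comparison gives $u\le0$. Applied to the limit of $\sinh d$, this proves the "automatic" clause of Theorem 1.

**(A3)** Under noncollapsed convergence, the boundaries converge to the boundary of the limit [K, §9].

**(A4)** Let $s\ge1$. In a space of curvature $\ge1$ and dimension $\le s$, a $\delta$-separated subset of a band $\{|\angle(\nu,\cdot)-\pi/2|\le\delta\}$ has at most $C_s\delta^{1-s}$ points. In dimension exactly $s$, a fixed nonempty open set needs at least $c\delta^{-s}$ balls of radius $\delta$ to cover it. This is Perelman's counting argument.

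**(A5)** Suppose that closed sets $C_i,C_i'$ converge to $C,C'$, and that $\angle(\Uparrow^{C_i},\Uparrow^{C_i'})\ge\omega$ throughout balls converging to a ball disjoint from $C\cup C'$. Then the same inequality holds in the open limit ball.

Indeed, the hypothesis says that $\operatorname{dist}_{C_i'}$ has slope $\ge-\cos\omega$ along shortest paths to $C_i$. A shortest path to $C$, with an initial piece removed, is the unique one from its starting point. It is therefore a limit of such paths.

### 2.2. Submersions

A map $\Phi$ is a *submersion* at $e$ if it has a product chart there. This is an open embedding of $U\times V$ over $V$ that is the identity on $U\times\{\Phi(e)\}$, where $U$ is a neighbourhood of $e$ in its fibre and $V$ is a neighbourhood of $\Phi(e)$.

All our submersions have MCS fibres: locally they are cones over compact spaces of the same kind and lower dimension. For such submersions, Siebenmann's deformation and union theorems [S, §§5–6] give the following.

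**(T1)** Every compact subset of a fibre lies in a single product chart. A proper submersion is a locally trivial bundle.

**(T2)** Suppose $\Phi$ is a submersion at the points of $\{r\le a\}$ and proper on this set, and $(\Phi,r)$ is a submersion along $\{r=a\}$. Then $(\{r\le a\},\{r=a\})$ is a locally trivial bundle of pairs.

The base need not be a manifold. For a base $\mathbb R^k\times(\mathbb N\cup\{\infty\})$, this is the mechanism of the gluing theorems in [K, §4].

The next lemma is Brown's shrinking argument [B].

**Lemma 3.** *Let $F$ be a compact connected metric space, $r:F\to(-\infty,a]$ continuous, and $Q=\{r\le t_0\}\ne\emptyset$ with $t_0<a$. Suppose $F\setminus Q\cong L\times(t_0,a]$, with $r$ as second coordinate and $L=\{r=a\}$. If $Q$ is a point, or lies in a conical open subset of $F\setminus L$, then $(F,L)\cong(\bar KL,L)$.*

*Proof.* We have $F/Q\cong\bar KL$, which settles the first case.

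In the second case, $Q$ is the nested intersection of the continua $\{r\le t\}\cong F$. So it is connected and lies in one open cone. Compressing along the product structure, we find such a cone inside any neighbourhood of $Q$. Hence $Q$ can be shrunk to arbitrarily small diameter by a homeomorphism supported in that neighbourhood.

Inductively choose homeomorphisms $h_j$ of $F$, fixed on $L$, and open sets $V_j\downarrow Q$ such that $\bar V_{j+1}\subset V_j$, $\operatorname{diam}h_j(V_j)<1/j$, and $h_{j+1}=h_j$ outside $V_j$. The uniform limit of the $h_j$ is a surjection whose only possible nontrivial point preimage is $Q$. Thus $F/Q\cong F$ relative to $L$. ∎

### 2.3. Regular maps

An *admissible* function is locally a finite sum $u=\sum\varphi_\alpha(\operatorname{dist}_{C_\alpha})$, considered away from the closed sets $C_\alpha$, with $\varphi_\alpha$ smooth and nondecreasing. Convergence of admissible functions means convergence of the sets and local $C^2$ convergence of the $\varphi_\alpha$. If also $\tilde u=\sum\tilde\varphi_\beta(\operatorname{dist}_{\tilde C_\beta})$, put
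$$\langle u,\tilde u\rangle_x=\sum_{\alpha,\beta}\varphi_\alpha'\tilde\varphi_\beta'\cos\angle(\Uparrow_x^{C_\alpha},\Uparrow_x^{\tilde C_\beta}).$$
An admissible map $f=(f_1,\dots,f_k)$, $k\ge0$, is *obtuse* at $x$ if $\langle f_j,f_l\rangle_x<0$ for $j\ne l$. It is *regular* at $x$ if, in addition, some direction $\xi$ has $f'(\xi)>0$.

We use the following results of [P; PP, §2; K, §§5, 6, 9].

**(R1)** Obtuseness and regularity at a point persist at nearby points, also in approximating spaces, with uniform constants.

**(R2)** At a regular point of $f:A\to\mathbb R^k$ we have $k\le\dim A$, and $f$ is a local homeomorphism if equality holds. Both $f$ and $f|_{\partial A}$ are submersions at regular points, with MCS fibres.

By (A1) we also have:

**(R3)** If $f$ is regular and $(f,g)$ is obtuse at $x$, and some direction has $f'\ge0$ and $g'>0$, then $(f,g)$ is regular at $x$.

### 2.4. Blow-ups

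Suppose $(A_i,x_i)\to(X,p)$, $\ell_i\to0$, and $(\ell_i^{-1}A_i,x_i)\to(N,o)$. Then $N$ is nonnegatively curved. Lifting geodesics from $p$ gives a noncontracting map $T_pX\to N$ that preserves distance from the base point. In particular, the ideal boundary satisfies $\dim N(\infty)\ge\dim X-1$.

If $C_i\to C\not\ni p$, the functions $(\operatorname{dist}_{C_i}-\operatorname{dist}_{C_i}(x_i))/\ell_i$ subconverge to a *horofunction*. By this I mean a concave function $b$ such that, for every $t\in\mathbb R$,
$$b=t+\operatorname{dist}_{\{b\le t\}}\quad\text{on }\{b\ge t\}.$$
On bounded sets this is convergence of admissible functions, since $C_i$ can be replaced by a suitable metric neighbourhood.

From each point there issues a *$b$-ray*, along which $b$ decreases at unit speed. Shortest paths to sublevel sets of $b$ are initial parts of $b$-rays. The Busemann function $\lim_{t\to\infty}(|\gamma(t)\,\cdot|-t)$ of a ray $\gamma$ is a horofunction.

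## 3. Perelman's function under collapse

Let $(A_i,p_i)\to(X,p)$ with $m=\dim X\ge2$. Let $f_i\to f$ be admissible maps with $f$ regular at $p$, and put $O=\{\xi\in\Sigma_p:f'(\xi)>0\}$.

Given a function $g$, call $(x,z)$ a *bad pair* if $x\ne z$, $f(z)\ge f(x)$, $g(z)\ge g(x)$, and $(f,g)$ is not regular at $x$. The same definition applies to $(f_i,g_i)$.

**Lemma 4.** *There are admissible functions $g_i\to g$ and small closed balls $B_i\to B$, centred at $p_i$ and $p$, with the following properties for large $i$.*

1. *On $B$, the map $f$ is regular and $(f,g)$ is obtuse, and likewise on $B_i$. The function $g$ is strictly concave on $B$. If $\operatorname{diam}O\le\pi/2$, then $(f,g)$ is not regular at $p$.*
2. *There are no bad pairs in $B$, nor in $B_i$ if $\dim A_i=m$.*
3. *If $(x_i,z_i)$ are bad pairs in $B_i$ and $\ell_i=|x_iz_i|\to0$, then every limit of $(\ell_i^{-1}A_i,x_i)$ has dimension greater than $m$.*

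*Proof.* For small $\delta$, choose $J>C_{m-1}\delta^{2-m}$ directions of geodesics in $O$ with mutual angles greater than $\delta$. Take interior points $q_\beta$ of these geodesics, all at distance $\rho$ from $p$, and set
$$g=\sum_\beta\varphi(\operatorname{dist}_{q_\beta}),\qquad \varphi(t)=(t-\rho)-\tfrac K2(t-\rho)^2.$$
Define $g_i$ using lifts of the $q_\beta$. The geodesics $pq_\beta$ are unique, so $(f,g)$ is obtuse at $p$. If $\operatorname{diam}O\le\pi/2$, then $g'\le0$ on $O$, so $(f,g)$ is not regular at $p$.

The following holds near $p$ and near $p_i$, with constants $C,\mu>0$ independent of $K$; the neighbourhood may depend on $K$. Directions to distinct $q_\beta$ make angles greater than $\delta$, and $1/2\le\varphi'\le2$. Every point has a direction $\xi_0$ with $f'(\xi_0)\ge\mu$. Along a unit-speed geodesic $\gamma$, with $\rho_\beta=\operatorname{dist}_{q_\beta}\circ\gamma$,
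$$(f\circ\gamma)''\le C,\qquad (g\circ\gamma)''\le C-K\sum_\beta(\rho_\beta')^2.$$

In a space of dimension at most $m$, (A4) gives
$$\sum_\beta(\rho_\beta')^2>\sin^2\delta\quad\text{almost everywhere.}\tag{1}$$
Thus $g$ is strictly concave for large $K$.

Let $\gamma:[0,\ell]\to A_i$ or $X$ join a bad pair. We claim that, for large $K$,
$$\frac2\ell\int_0^{\ell/2}\sum_\beta(\rho_\beta')^2\le\sin^2\delta.\tag{2}$$
Otherwise Taylor's formula gives, for the initial direction $\xi$ of $\gamma$,
$$f'(\xi)\ge-C\ell/2,\qquad g'(\xi)\ge\bigl(\tfrac K4\sin^2\delta-\tfrac C2\bigr)\ell.$$
Since $g$ is $2J$-Lipschitz, the sum of $\xi$ and $(C\ell/\mu)\xi_0$ then has $f'>0$ and $g'>0$ for large $K$. This contradicts non-regularity at $x$.

Now (1) and (2) prove part 2. Inequality (2) passes to a blow-up by weak lower semicontinuity. The separation of directions passes to it by (A5). If the blow-up had dimension at most $m$, then (1) would hold there too. This proves part 3. ∎

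## 4. Stability

We consider two situations.

**(N) Noncollapsed case.** The pointed spaces $A_i\to X$ all have the same dimension $n\ge3$. Either $E_i=A_i$ and $E_\infty=X$, or $E_i=\partial A_i$ and $E_\infty=\partial X$. Let $\pi:E_\infty\to X$ be the inclusion.

**(I) Inradius collapsed case.** The spaces $A_i=M_i$ are as in Theorem 1. Give $E_i=\partial M_i$ the metric
$$\varrho(x,x')=\min\bigl\{1,\ \inf\{\operatorname{diam}C:\ x,x'\in C\subset\partial M_i,\ C\text{ connected}\}\bigr\}.$$
It induces the usual topology and is bounded above by the intrinsic metric. Fujioka [F, Theorem 1.1 and §1.4] proved that the number of boundary components is uniformly bounded and that their intrinsic metrics are precompact. So, after passing to a subsequence, $(E_i,\varrho)$ converges to a compact space $E_\infty$. The inclusions converge to a continuous map $\pi:E_\infty\to X$, which is onto because the inradii tend to zero.

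In both cases put $\Lambda=\mathbb N\cup\{\infty\}$, and give $\mathcal E=\bigsqcup_{i\in\Lambda}E_i$ the topology defined by the convergence. We freely discard finitely many indices. Functions on $X$ are regarded as functions on $E_\infty$ through $\pi$.

**Theorem 5.** *In either situation, let $f_i\to f=f_\infty$ be admissible maps to $\mathbb R^k$, with $f$ regular at $p$. Then the map $\mathbf f(e)=(f_i(e),i)$, $e\in E_i$, is a submersion to $\mathbb R^k\times\Lambda$ at every $y\in\pi^{-1}(p)$.*

Once a product chart exists, the limit fibre near $y$ is homeomorphic to an open subset of a fibre in some $E_i$. So it is automatically an MCS space.

We prove case (N) here, and case (I) up to one claim that is proved in §6.

*Proof.* Use downward induction on $k$. The statement is vacuous for $k>\dim X$.

If $\operatorname{diam}O>\pi/2$, then $(f,\operatorname{dist}_q)$ is regular at $p$ for a suitable $q$, and the inductive hypothesis applies. So assume $\operatorname{diam}O\le\pi/2$, normalize $f(p)=0$, and take $g,g_i$ from Lemma 4. Call non-regular points of $(f,g)$ or $(f_i,g_i)$ *critical*.

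**Step 1: a radial function.** Since $p$ is critical, Lemma 4(2) shows that it is the unique maximum of $g$ on $B\cap f^{-1}(0)$. By compactness and the openness of $f$, the function
$$\psi(v)=\max\{g(x):x\in B,\ f(x)=v\}$$
is continuous near $0$, and the maximum is attained near $p$. A maximum point is critical by (R2). By Lemma 4(2) it is unique, and it is the only critical point of its fibre.

Put $r=\psi(f)-g$ and $r_i=\psi(f_i)-g_i$. For a small closed cube $I$ centred at $0$ and small $a>0$, the sets
$$U_i(I,a)=\{x\in E_i\cap B_i:\ f_i(x)\in I,\ r_i(x)\le a\}$$
are compact and lie in the interior of $B_i$. Define $U_\infty(I,a)$ similarly. By (R1), there are positive $\tau_i\to0$ such that all critical points of $U_i(I,a)$ satisfy $r_i<\tau_i$.

By (R2), (T1) and (T2), the map $f_i:U_i(I,a')\to I$ is a trivial bundle for $\tau_i\le a'\le a$. Also $(f_i,r_i)$ is a trivial bundle over $I\times[\tau_i,a]$. We conclude:

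> $(*)$ For a subcube $I'\subset I$ and $0<a'\le a$, the inclusion $U_i(I',a')\subset U_i(I,a)$ is bijective on components for large $i$. The diameter of $U_i(I',a')$ in $A_i$ is arbitrarily small when $I'$ and $a'$ are small and $i$ is large.

**Step 2: isolating one sheet.** In case (N) put $T_i=U_i(I,a)$. Each component contains a critical point over $0\in I$, namely a maximum of $g_i$ on its fibre. Lemma 4(2) allows only one such point, so $T_i$ is connected.

In case (I), we first show that $y$ is isolated in $\pi^{-1}(p)$. Suppose $y'\in\pi^{-1}(p)$ is close to $y$. By the definition of $\varrho$, points approximating $y$ and $y'$ lie in one component of $U_i(I,a)$. By $(*)$ they are joined by connected sets of arbitrarily small diameter. Hence $y'=y$.

Take a small closed neighbourhood $V$ of $y$ in $\mathcal E$ that meets $\pi^{-1}(p)$ only in $y$. Shrink $I$ and $a$ so that the sets $U_i(I,a)$ miss the frontier of $V$, and put $T_i=U_i(I,a)\cap V$. Again each component of $T_i$ contains a critical point over $0$. All these points converge to $y$, so they are joined by small connected subsets of $E_i$. Thus $T_i$ is connected for large finite $i$.

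In both cases, after shrinking $I$ slightly, $T_\infty\cap\{r=0\}$ has exactly one point over each $v\in I$. Existence follows by taking limits of critical points. Uniqueness follows from $(*)$ and the connectedness of $T_i$.

**Step 3: the cone claim.** Put $F_i=T_i\cap f_i^{-1}(0)$, which is connected, and $L_i=F_i\cap\{r_i=a\}$.

> **Claim.** For large finite $i$, $(F_i,L_i)\cong(\bar KL_i,L_i)$.

Let $x_i\in F_i$ be a critical point with the largest value of $r_i$, and put
$$Q_i=F_i\cap\{r_i\le r_i(x_i)\}.$$
Then $F_i\setminus Q_i$ is a product as in Lemma 3. Every $z\in Q_i\setminus\{x_i\}$ gives a bad pair $(x_i,z)$. In case (N), therefore, $Q_i$ is a point and the Claim holds. Case (I) is proved in §6.

**Step 4: the product chart.** Put $\tau_\infty=0$ and
$$\Omega=\{(v,i,t):v\in I,\ i\in\Lambda,\ \tau_i\le t\le a,\ t>0\}.$$
By induction and (R2), the map $(\mathbf f,r)$ on $\mathcal T=\bigsqcup T_i$ is a proper submersion over $\Omega$. Since $\Omega$ deformation retracts onto $\Lambda$, this bundle is trivial after discarding finitely many indices. Call its fibre $L$.

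For finite $i$, (T2) shows that $T_i\cap\{r_i\le\tau_i\}$, together with the level $\{r_i=\tau_i\}$, is a trivial bundle of pairs over $I$. Its fibre is homeomorphic to $(F_i,L_i)$, so by the Claim it is the cone over its level set. We can therefore extend the trivialization over $\Omega$ by coning. For $i=\infty$, send the cone vertices to the points of $T_\infty\cap\{r=0\}$.

This gives a bijection $\bar KL\times I\times\Lambda\to\mathcal T$ over $I\times\Lambda$. It is continuous at the limit vertices by the uniqueness in Step 2. By compactness it is a homeomorphism, and it restricts to a product chart at $y$. ∎

Case (N) and (T2) give the following form of Perelman's stability theorem.

**Corollary 6.** *In case (N), let $(f_i,g_i)\to(f,g)$ be admissible. Suppose the part $C$ of $E_\infty\cap\{f=0,\ g\ge t\}$ in some closed ball lies in the open ball. Suppose $f$ is regular on $C$ and $(f,g)$ is regular on $C\cap\{g=t\}$. Then the corresponding sets $C_i$ satisfy $C_i\cap\{g_i>t\}\cong C\cap\{g>t\}$ for large $i$.*

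## 5. Boundary fibres in nonnegative curvature

**Proposition 7.** *Let $(N,o)$ be a noncompact nonnegatively curved Alexandrov space with boundary, of dimension $n\ge3$. Put $s=\dim N(\infty)$. Assume that either $s=n-1$, or $s=n-2$ and $d(x)/|ox|\to0$ as $x\to\infty$.*

*Let $f:N\to\mathbb R^k$ be everywhere obtuse. Suppose its coordinates are positive linear combinations of horofunctions and all grow linearly along some common ray. Then every compact subset $K$ of $\partial N\cap f^{-1}(0)$ lies in a bounded conical open subset of this fibre.*

*Proof.* **Step 1: a proper concave function.** Write $u^\infty(\xi)$ for the asymptotic slope of a concave Lipschitz function $u$ along a ray representing $\xi\in N(\infty)$. The set $O=\{f^\infty>0\}$ is open and nonempty. By concavity, $f$ is everywhere regular.

Let $b_\xi$ be a Busemann function for $\xi\in O$. Then $b_\xi^\infty=-\cos\angle(\xi,\cdot)$, so every $b_\xi$-ray represents $\xi$. Applying concavity to each summand of $f_j$ gives
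$$\langle f_j,b_\xi\rangle\le-f_j^\infty(\xi)<0.$$

If $\operatorname{diam}O>\pi/2$, we can append some $b_\xi$ to $f$ and preserve the hypotheses. By (R2), this process stops. From now on $f$ denotes the extended map, so $\operatorname{diam}O\le\pi/2$. Concavity on the asymptotic cone gives $\bar O=\{f^\infty\ge0\}$.

Choose a maximal $\delta$-separated set $\xi_1,\dots,\xi_J$ in $O$, with $\delta$ so small that $J>C_s\delta^{1-s}$. Put $b_\beta=b_{\xi_\beta}$ and
$$g=\sum_\beta a_\beta b_\beta,\qquad a_\beta>0.$$
Then $(f,g)$ is obtuse, and $g^\infty<0$ on $\bar O$. So for every $v$ there are $C,\mu>0$ with
$$g(x)\le C-\mu|ox|\quad\text{on }\{f\ge v\}.\tag{3}$$

Let $c^*=\sup d$. For $0\le c<c^*$, the convex set $N^c=\{d\ge c\}$ is an $n$-dimensional Alexandrov space with boundary $\{d=c\}$. Since $d$ is concave and nonnegative, it is nondecreasing along rays. Thus rays starting in $N^c$ stay there. It follows that, on the space $N^c$, the map $(f,g)$ is admissible and obtuse and $f$ is regular.

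Let $\psi(c)$ be the maximum of $g$ on $N^c\cap\{f\ge0\}$, and let $S_c$ be the compact convex set where it is attained. The function $\psi$ is concave and nonincreasing.

We have $S_c\subset f^{-1}(0)$. Indeed, suppose $f_j(x)>0$ at some $x\in S_c$. Take the weighted sum in $T_xN^c$ of ray directions for the summands of $f_j$. By obtuseness it increases $g$ and every other $f_l$, which contradicts maximality.

For fixed $c$, the number $\psi(c)$ is a convex function of the weights $(a_\beta)$. Each $x\in S_c$ gives a subgradient $(b_\beta(x))$. Choose weights at which these functions are differentiable for all rational $c$. Then
$$\text{each }b_\beta\text{ is constant on }S_c\text{ for rational }c.\tag{4}$$

**Step 2: reduction to one inner parallel set.** By concavity and (R3), the map $(f,g)$ is regular in $N^c$ at every point with $f=0$ and $g<\psi(c)$. Hence the homeomorphism type of
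$$G_c=\{d=c,\ f=0,\ g>t\},\qquad t<\psi(c),$$
does not depend on $t$.

The spaces $N^c$ vary continuously with $c$. So do the sets $\{b\le-T\}\cap N^c$, for any horofunction $b$. To approximate a point of such a set, move a little along a $b$-ray and then toward a point with larger $d$. Corollary 6 now shows that the type of $G_c$ is locally constant in $c$, hence constant on $[0,c^*)$.

It suffices to prove that one $G_c$ is conical. To see this, take a cube $I$ containing $0$ and $f(K)$ in its interior, and take $t$ sufficiently negative. By (3), (R3) and (T2),
$$K\subset\partial N\cap\{f\in\mathring I,\ g>t\}\cong\mathring I\times G_0$$
over $\mathring I$. The fibre of the original map meets this bounded set in the product of $G_0$ and an open cube. A product of open cones is an open cone.

Suppose $S_c\cap\{d=c\}$ is finite for some $c$. The complement of this set in $G_c$ is a product $L\times(t,\psi(c))$, where $L$ is compact with finitely many components. As $g\to\psi(c)$, each component converges to one of the finitely many points. So $G_c$ is conical.

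We may therefore assume that $S_c\cap\{d=c\}$ is infinite for every rational $c\in(0,c^*)$.

**Step 3: the maximum sets shrink to a regular point.** Fix such a $c$, and let $x$ be an interior point of a geodesic in $S_c$. Then $\Sigma_x$ is a suspension, whose equator $\Gamma$ has dimension $n-2$.

Choose any direction $\zeta_\beta$ of a $b_\beta$-ray at $x$ for each $\beta$. These directions are $\delta$-separated, and by (4) they lie in $\Gamma$. By (A4), this is impossible if $s=n-1$. So $s=n-2$, and (A4) applied in $\Gamma$ gives
$$\text{for each }\nu\in\Gamma\text{ there is }\beta\text{ with }|\angle(\nu,\zeta_\beta)-\pi/2|>\delta.\tag{5}$$

If $\dim S_c\ge2$, some $\nu\in\Gamma$ is tangent to $S_c$, and $b_\beta'(\nu)=0$ for all $\beta$. Choosing each $\zeta_\beta$ nearest to $\nu$ contradicts (5). So $S_c$ is an arc or a circle. The concave function $d\ge c$ equals $c$ at a point of $S_c$ that is not an endpoint. Hence $d\equiv c$ on $S_c$.

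It follows that every $\nu\in\Uparrow_x^{\partial N}$ lies in $\Gamma$. Such a $\nu$ makes an angle $\ge\pi/2$ with every ray, since $d$ is nondecreasing along rays. We draw two consequences.

First, $f'(\nu)\ge0$. Choosing each $\zeta_\beta$ nearest to $\nu$ in (5) gives $g'(\nu)>0$. By (R3), $x$ does not maximize $g$ on $\{f\ge0\}$, so
$$\psi(c)<\psi(0).\tag{6}$$

Second, let $w$ be the sum of the $\zeta_\beta$. By (5), $-\langle\nu,w\rangle\ge\sin\delta$ for every $\nu\in\Uparrow_x^{\partial N}$. Therefore
$$|w|\le J,\qquad f'(w)>0,\qquad d'(w)\ge\sin\delta.\tag{7}$$
Since $g$ is Lipschitz, (7) shows that the right derivative of $\psi$ at $c$ is at least $-C'$, with $C'$ independent of $c$. Concavity gives $\psi(c)\ge\psi(0)-C'c$.

Together with (3), this yields $|oz|\le C''(1+d(z))$ for all $z\in S_c$. Since $d$ is sublinear, all these sets $S_c$ lie in one compact set. In particular, $c^*<\infty$.

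Take rational $c_j\uparrow c^*$ such that the sets $S_{c_j}$ converge. If the limit had two points, it would contain a geodesic on which $d=c^*$ and every $b_\beta$ is constant. The derivation of (7) applies at its midpoint and contradicts the maximality of $c^*$.

So the limit is a single point $x_0$. We have $f(x_0)=0$, and $g(x_0)<\psi(0)$ by (6). Hence $(f,g)$ is regular at $x_0$ as a map on $N$.

**Step 4: rounding the boundary.** Apply Lemma 4(1) to $(f,g)$ at $x_0$. We obtain a closed ball $B$ about $x_0$, disjoint from $\partial N$, and a strictly concave admissible function $h$ on it. On $B$, the map $(f,g)$ is regular and $(f,g,h)$ is obtuse. Subtract a constant so that $h<0$.

Fix $c=c_j$ with $j$ large, and $t<\psi(c)$ close to $\psi(c)$. Then the convex set
$$P=\{d\ge c,\ f\ge0,\ g\ge t\}$$
lies in the interior of $B$.

We want to replace $d$ by $d+\lambda h$. The map $(d,f)$ need not be obtuse, because its scalar products may vanish. We therefore use a second parameter. Fix a large $T$, and define $f^\theta,g^\theta$ by replacing each horofunction summand $b$ with
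$$b^\theta=\operatorname{dist}\bigl(\{b\le-T\}\cap N^{c+\theta},\,\cdot\,\bigr)-T.$$
On $B\cap N^{c+\theta}$ we have $b^\theta=b$, with the same shortest directions, so $\langle d,b^\theta\rangle\le0$ there. Where $d<c+\theta$, concavity of $d$ gives $\langle d,b^\theta\rangle<0$.

For small $\theta,\lambda\ge0$, put
$$C(\theta,\lambda)=B\cap\{d+\lambda h=c,\ f^\theta=0,\ g^\theta\ge t\},$$
and let $G(\theta,\lambda)$ be its subset $\{g^\theta>t\}$. Thus $G(0,0)=G_c$. As the parameters tend to zero, the sets $C(\theta,\lambda)$ accumulate only on $C(0,0)\subset P$.

At each point of $C(0,0)$, the functions $(d,f)$ have a common increasing direction: aim at a point with $d>c$ and $f>0$. Where $g=t$, the same is true of $(d,f,g)$: add a small multiple of that direction to a direction toward $S_c$. These conditions persist for small parameters, as does the obtuseness of $(f^\theta,g^\theta,h)$.

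If $(\theta,\lambda)\ne(0,0)$, then $d+\lambda h$ has strictly negative scalar product with $g^\theta$ and with each $f_j^\theta$ on $C(\theta,\lambda)$. For $\lambda>0$ this comes from $h$. For $\lambda=0$ it comes from $d=c<c+\theta$. So $(d+\lambda h,f^\theta)$ is regular on $C(\theta,\lambda)$, and it remains regular after appending $g^\theta$ along $\{g^\theta=t\}$.

Corollary 6, applied to the whole space $N$, shows that the type of $G(\theta,\lambda)$ is constant on a small punctured quadrant. Corollary 6, applied to the boundary of $N^c$, gives $G(\theta,0)\cong G(0,0)$ for small $\theta$. Hence
$$G_c\cong G(0,\lambda)\quad\text{for small }\lambda>0.$$

Put $D=d+\lambda h$, which is strictly concave on $B$. Since $h<0$, the set $C(0,\lambda)$ lies in the convex set $P'=P\cap\{D\ge c\}$. We may assume $C(0,\lambda)\ne\emptyset$.

The function $g$ has a unique maximum point $z$ on $P'$. Indeed, a midpoint of two maximum points would have $D>c$, and regularity of $(f,g)$ would let us increase $g$ within $P'$.

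At any point of $C(0,\lambda)$ other than $z$, a direction toward $z$ has $D'\ge0$, $f'\ge0$ and $g'>0$. So $(D,f,g)$ is regular there by (R3). The maximum of $g$ on $C(0,\lambda)$ must therefore be attained at $z$, and (T1) shows that $G(0,\lambda)$ is an open cone with vertex $z$. ∎

## 6. The cone claim under inradius collapse

Suppose the Claim of §4 fails along a subsequence in case (I). By Lemma 3, $Q_i$ is not a point. Put $\ell_i=\max_{z\in Q_i}|x_iz|>0$. Then $x_i\to p$ and $\ell_i\to0$.

Pass to a limit $(\ell_i^{-1}M_i,x_i)\to(N,o)$. By Lemma 4(3), $\dim N=n$. By (A3), the boundaries converge to $\partial N$.

The maps $f_i/\ell_i$ subconverge, as admissible maps, to a map $\bar f$ whose coordinates are positive combinations of horofunctions. Lower semicontinuity of angles at $p$, together with (A5), shows that $\bar f$ is everywhere obtuse. By (R1) and semiconcavity, all coordinates of $f_i$ increase at a definite rate along a geodesic of definite length from $x_i$. So the coordinates of $\bar f$ grow linearly along the limit ray.

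By §2.4, $\dim N(\infty)\ge n-2$. To apply Proposition 7, we must show that $d$ is sublinear on $N$ when equality holds. Suppose it is not, and put
$$\omega_i(t)=t^{-1}\max_{\bar B(x_i,t)}d.$$
The asymptotic cone of $N$ has dimension $n-1$. So a diagonal argument gives $s_i\to0$ such that $(s_i^{-1}M_i,x_i)$ collapses and $\omega_i(s_i)\ge\omega_0>0$.

On the other hand, $\omega_i(1)\to0$. For any $0<\omega<\omega_0$, choose $t_i\in[s_i,1]$ with $\omega_i(t_i)=\omega$. Then $t_i\to0$. By the Bishop–Gromov inequality, $(t_i^{-1}M_i,x_i)$ also collapses. By §2.4, a limit $A_\omega$ has dimension $n-1$, and the volume of its unit ball is bounded below independently of $\omega$.

The limit of $d/t_i$ is a nonzero, nonnegative concave function on $A_\omega$, equal to the distance from its zero set. By (A2), this zero set lies in $\partial A_\omega$. Thus every point of the unit ball is within $\omega$ of $\partial A_\omega$. Letting $\omega\to0$ and using (A3), we obtain an Alexandrov space whose boundary contains a ball. This is impossible.

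Proposition 7 now gives a bounded conical open subset of $\partial N\cap\bar f^{-1}(0)$ that contains the part of this fibre in $\bar B(o,2)$. By case (N) of Theorem 5 and (T1), it lies in one product chart for the rescaled sequence.

For large $i$, we obtain a conical open subset of $\partial M_i\cap f_i^{-1}(0)$ that contains $Q_i$ and lies within $O(\ell_i)$ of $x_i$. Those of its cones that meet $F_i$ lie in $F_i\setminus L_i$. Lemma 3 now gives the Claim, a contradiction. This completes the proof of Theorem 5. ∎

## 7. Proof of Theorem 1

Let $Y=E_\infty$ and $\pi:Y\to X$ be as in case (I).

**Step 1: $M_i$ is the mapping cylinder of $\pi$.** Theorem 5 with $k=0$, together with (T1), trivializes $\mathcal E\to\Lambda$. In particular, $\partial M_i\cong Y$.

The spaces $W_i=M_i\times[0,2]$ also satisfy the hypotheses of case (I), in dimension $n+1$. If $s$ denotes the second coordinate, then
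$$\partial W_i\cap\{s\le1\}=M_i\cup(\partial M_i\times[0,1])=:M_i^+.$$

The natural maps from $M_i$ and $(\partial M_i,\varrho)\times[0,1]$ to $(\partial W_i,\varrho)$ are uniformly Lipschitz. So the limit of $M_i^+$ is a quotient of $X\sqcup(Y\times[0,1])$ in which $(y,0)$ is identified with $\pi(y)$. There are no other identifications: the coordinate $s$ and the projection to $X$ pass to the limit, and small connected sets at positive height lie in $\partial M_i\times(0,2)$. The limit is therefore the mapping cylinder $\operatorname{Cyl}(\pi)$.

Apply Theorem 5 to $W_i$ with $k=0$. Then apply (T2), using the trivialization of $\mathcal E$ along $\{s=1\}$. This gives homeomorphisms
$$(M_i^+,\partial M_i\times\{1\})\cong(\operatorname{Cyl}(\pi),Y\times\{1\})$$
compatible with the convergence.

The boundary of an Alexandrov space has a collar [Y, §5]. So the projection $M_i^+\to M_i$ is a uniform limit of homeomorphisms taking $\partial M_i\times\{1\}$ to $\partial M_i$. We obtain $(M_i,\partial M_i)\cong(\operatorname{Cyl}(\pi),Y)$, and the induced maps $M_i\to X$ are $o(1)$-approximations.

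**Step 2: $\pi$ is the quotient by an involution.** Step 2 of §4, applied to a regular map at $p$ with the largest possible $k$, shows that $\pi^{-1}(p)$ is discrete. So the fibres of $\pi$ are finite.

Let $X_0$ be the set of points admitting a regular map to $\mathbb R^{n-1}$. It is an open manifold containing all points with Euclidean tangent cone. Such points form a dense convex set [Pe2]. Hence $U\cap X_0$ is connected and dense in $U$ for every connected open $U\subset X$. The complement of $X_0$ has dimension at most $n-2$, and at most $n-3$ away from $\partial X$ [BGP].

Theorem 5 with $k=n-1$ shows that $\pi$ is a local homeomorphism over $X_0$. So $Y_0=\pi^{-1}(X_0)\to X_0$ is a covering of some finite degree $e$. Along $X_0$, the mapping cylinder is locally $\mathbb R^{n-1}$ times a cone over $e$ points. The interior of $M_i$ is a manifold outside a set of codimension at least two. Hence $e=2$.

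Nonempty open subsets of $Y\cong\partial M_i$ have dimension $n-1$, and finite-to-one maps of compact metric spaces do not lower dimension. Therefore $Y_0$ is dense in $Y$.

The map $\pi$ is open. Given $y$, take a small open neighbourhood $V$ whose frontier misses $\pi^{-1}(\pi y)$. Take a ball $U$ about $\pi y$ that misses the image of this frontier. Then $V\cap\pi^{-1}(U)\to U$ is proper. Its image meets $U\cap X_0$ in a nonempty open and closed set, so the image is all of $U$.

By openness, every fibre has at most two points. Exchanging the points of each fibre defines an involution $\sigma$, which is continuous because $\pi$ is open and proper. Thus $X=Y/\sigma$, and $\operatorname{Cyl}(\pi)$ is the quotient displayed in Theorem 1.

**Step 3: an Alexandrov model for $Y$.** We use [HS, Theorem A]. A nonorientable Alexandrov space without boundary has a ramified orientation double cover with the same lower curvature bound, and it is the quotient of this cover by an isometric involution. For an orientable space, take two copies. For a space with boundary, apply the theorem to the double and divide by the lifted reflection. These covers are the completions of the orientation covers of the manifold parts, so isometries lift canonically.

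Let $\tilde M_i$ be these covers, and pass to an equivariant limit $\tilde X$. It has curvature $\ge\kappa$ and an isometric involution with quotient $X$.

Over $X_0$, the space $M_i$ is the interval bundle associated with $Y_0$. So the pullback of $\tilde M_i$ along the zero section is a fixed double cover of $X_0$, with class
$$w=w_1(X_0)+[Y_0]\in H^1(X_0;\mathbb Z_2).$$
Preimages in $M_i$ of contractible open subsets of $X_0$ are evenly covered, and they contain balls of definite radius about the lifts of any given point. Hence the maps from this fixed cover to $\tilde M_i$ subconverge to an isomorphism onto $\tilde X|_{X_0}$.

Over $X_0$, the ramified orientation cover of $\tilde X$ is the fibre product of the covers with classes $w$ and $w_1(X_0)$. Divide it by the diagonal involution. The result $\hat X$ has curvature $\ge\kappa$ and an isometric involution $\tau$ with quotient $X$. Its restriction to $X_0$ has class $w+w_1(X_0)=[Y_0]$.

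Let $Y'$ be obtained from $\hat X$ by gluing each boundary point $x$ to $\tau x$. If the boundary is nonempty, $Y'$ is the quotient of the double of $\hat X$ by the product of $\tau$ and the reflection. So $Y'$ has curvature $\ge\kappa$ and an isometric involution with quotient $X$. It agrees with $Y$ over $X_0$.

**Step 4: $Y\cong Y'$ over $X$.** We show that, for either space, a point $p\in X$ has two preimages exactly when $p\notin\partial X$ and $Y_0$ is trivial over $U\cap X_0$ for some ball $U$ about $p$.

If $p$ has two preimages, the projection is a trivial covering near $p$. For $Y'$, the construction then excludes $p\in\partial X$. For $Y$, recall that $Y\times(0,1)$ is open in the interior of $M_i$. If $p\in\partial X$, this open set would contain a codimension one set of non-manifold points, which is impossible.

Conversely, suppose $U$ misses $\partial X$, the cover is trivial over $U\cap X_0$, and $p$ has one preimage. Then the preimage of $U$ is connected. It is separated by the preimage of $U\setminus X_0$, which is closed and has dimension at most $n-3$. But a closed set of codimension at least two cannot separate a connected open subset of an Alexandrov space, since the manifold part of that subset is connected and dense. This is a contradiction for $Y'$, and also for $Y$ after multiplying by $(0,1)$.

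So the two branch sets coincide. Since the sets $U\cap X_0$ are connected, the isomorphism over $X_0$ extends over the complement of the branch set. It extends uniquely over the one-point fibres, and is continuous there by compactness. We give $Y$ the metric of $Y'$.

Finally, if the $M_i$ are orientable, then $w=0$ and $Y_0$ is the orientation cover of $X_0$. In this case $\hat X$ is the ramified orientation cover of $X$, so $(Y,\sigma)$ depends only on $X$. Every subsequence has a further subsequence satisfying the conclusion with this model. Hence the conclusion holds for all large $i$. ∎

## 8. Proof of Corollary 2

Take a convergent sequence $M_i\to X$ in the given class, and assume $\partial M_i\to E\subset X$. Deng and Kapovitch [DK, §1] proved a sharp local bound which implies
$$\mathcal H^{n-1}(\partial M_i\cap B(x,r))\le C(n)r^{n-1}\qquad(r\le1).$$
Lifting finite covers of $E$ by balls gives $\mathcal H^{n-1}(E)>0$. As they observe, it follows that $\dim X\ge n-1$.

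If $\dim X=n$, then $M_i\cong X$ for large $i$ by Perelman's stability theorem. If $\dim X=n-1$, then $E\not\subset\partial X$. By (A2) the inradii tend to zero, so Theorem 1 applies. In both cases a subsequence has constant homeomorphism type. This proves finiteness.

If the lower curvature bounds tend to zero, the model space, either $X$ or $(Y\times[-1,1])/\mathbb Z_2$, is nonnegatively curved. The second assertion follows by contradiction. ∎

## References

- [B] M. Brown, *A proof of the generalized Schoenflies theorem*, Bull. Amer. Math. Soc. 66 (1960).
- [BGP] Yu. Burago, M. Gromov, G. Perelman, *A. D. Alexandrov spaces with curvature bounded below*, Russian Math. Surveys 47 (1992).
- [DK] Q. Deng, V. Kapovitch, *Sharp bounds and rigidity for volumes of boundaries of Alexandrov spaces*, arXiv:2308.14668.
- [F] T. Fujioka, *Uniform boundedness on extremal subsets in Alexandrov spaces*, arXiv:1809.00603.
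- [HS] J. Harvey, C. Searle, *Orientation and symmetries of Alexandrov spaces with applications in positive curvature*, arXiv:1209.1366.
- [HY] Z. Huang, T. Yamaguchi, *Inradius collapsed manifolds with a lower Ricci curvature bound*, arXiv:2511.22081.
- [JY] Y. Jiang, X. Yao, *Fiber bundle theorems for collapsing Alexandrov spaces*, arXiv:2612.03920.
- [K] V. Kapovitch, *Perelman's stability theorem*, Surveys in Differential Geometry XI (2007).
- [L] N. Lebedeva, *The boundary conjecture for smoothable Alexandrov spaces*, arXiv:2611.30860.
- [LV] N. Lebedeva, P. Vorobyeva, *Boundaries and deformations of polyhedral Alexandrov spaces*, arXiv:2611.41184.
- [MY] A. Mitsuishi, T. Yamaguchi, *Collapsing three-dimensional Alexandrov spaces with boundary*, arXiv:2401.11400.
- [P] G. Perelman, *Elements of Morse theory on Aleksandrov spaces*, St. Petersburg Math. J. 5 (1994).
- [PP] G. Perelman, A. Petrunin, *Extremal subsets in Aleksandrov spaces and the generalized Liberman theorem*, St. Petersburg Math. J. 5 (1994).
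- [Pe1] A. Petrunin, *Semiconcave functions in Alexandrov's geometry*, Surveys in Differential Geometry XI (2007).
- [Pe2] A. Petrunin, *Parallel transportation for Alexandrov space with curvature bounded below*, Geom. Funct. Anal. 8 (1998).
- [S] L. Siebenmann, *Deformation of homeomorphisms on stratified sets*, Comment. Math. Helv. 47 (1972).
- [SY] T. Shioya, T. Yamaguchi, *Collapsing three-manifolds under a lower curvature bound*, J. Differential Geom. 56 (2000).
- [Y] T. Yamaguchi, *Collapsing 4-manifolds under a lower curvature bound*, arXiv:1205.0323.
- [YZ] T. Yamaguchi, Z. Zhang, *Inradius collapsed manifolds*, Geom. Topol. 23 (2019).
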